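# Exact soliton stripes in two-dimensional nonlinear photonic lattices and their transverse instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact composite solitons formed by a coherent stripe and a two-dimensional, partially coherent nonlinear lattice in a Kerr medium. The stripe can rest or move at any velocity without radiating, and the lattice compression is found in closed form. For every local self-focusing nonlinearity, including the saturable one, we then prove that a stationary in-phase stripe is unstable to all sufficiently long transverse waves, however deep or incoherent the lattice.

---

A periodic refractive index changes the diffraction of light, and with it the stability of self-trapped beams. In a uniform self-focusing medium, a bright soliton stripe is transversely unstable [1] unless it is sufficiently incoherent [2]. For a coherent stripe in a *fixed* square lattice, such as one induced by linearly propagating waves [3], the outcome depends on the phase structure. Yang found numerically that, under self-focusing, in-phase stripes remain unstable while staggered ones can be stable [4]. Pelinovsky and Yang proved both statements for the discrete model, the second at weak coupling [5].

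Much less is known when the lattice is itself a *nonlinear* wave that the stripe can deform. In one transverse dimension, composite solitons of this kind were found numerically by Desyatnikov *et al.* [6], and exactly for a Kerr medium by Shin [7] and Sukhorukov [8]. Neshev, Kivshar, Martin and Chen observed them in a partially coherent square lattice [9]; related deformations were simulated in Ref. [10]. In the experiment [9], the stripe split into an array, neighboring columns drew together, and a moving stripe compressed the lattice. The modulation imposed by the lattice was held to suppress the transverse instability. To our knowledge, no exact two-dimensional solution of this type is known. Nor can fixed-lattice theory decide its stability, because the lattice light responds to the stripe, and this response can have either sign. The closest result concerns uniform beams, where Dylov and Fleischer showed that any coherent admixture removes the threshold of incoherent modulational instability [11].

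This Letter has two aims: (i) to construct the two-dimensional composite soliton exactly, at rest and in motion, and (ii) to prove that a nonlinear lattice cannot remove the transverse instability of an in-phase stripe. We also obtain the exact lattice displacement. We use the standard modal description of partially coherent light [12],

$$
i\partial_z\psi_n+\nabla^2\psi_n+N(I)\psi_n=0,\qquad I=\int|\psi_n|^2\,d\nu(n). \tag{1}
$$

Here $n$ labels mutually incoherent modes with positive weights $\nu$, and the stripe is a single mode of weight one. The nonlinearity is smooth, with $N'>0$. Part (i) concerns the Kerr law $N=2I$. Part (ii) holds for every such $N$, including the photorefractive law $N\propto-1/(1+I)$.

We begin with the lattice. Let $X_0=\mathrm{dn}^2x$, with parameter $0<m<1$, complete elliptic integrals $K,K',E$, and period $\ell=2K$. We need the following classical facts [13] about the Lamé equation

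$$
-\phi''+(2-m-2X_0)\phi=e\phi . \tag{2}
$$

Its spectrum consists of a lower band $0\le e\le1-m$ and an upper band $e\ge1$, to which we assign $\sigma=-1$ and $\sigma=+1$. The Bloch waves $\phi_e,\bar\phi_e$ can be normalized so that

$$
|\phi_e|^2=\sigma(e-X_0),\qquad \sigma\bar\phi_e\phi_e'=-\tfrac12X_0'+iJ, \tag{3}
$$

where $J$ is a real constant that changes sign under conjugation.

Every complex value outside the bands has the form $\varepsilon=\mathrm{dn}^2a$ with $0<\alpha\equiv\mathrm{Re}\,a<K$. The solution for $e=\varepsilon$ that decays as $x\to-\infty$ is

$$
F(x)=\frac{\mathrm H(x-a)}{\Theta(x)}\,e^{xZ(a)},\qquad \kappa\equiv\mathrm{Re}\,Z(a)>0,
$$

where $\mathrm H,\Theta,Z$ are Jacobi's eta, theta and zeta functions. The product $F(x)F(-x)$ is proportional to $X_0-\varepsilon$, and the Wronskian of its factors is constant. Hence

$$
(X_0-\varepsilon)F'=(\tfrac12X_0'+w)F,\qquad w=-m\,\mathrm{sn}\,a\,\mathrm{cn}\,a\,\mathrm{dn}\,a, \tag{4}
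$$

with $w$ fixed by expanding at $x=a$.

To insert the stripe we use the binary Darboux transformation [14], in the spirit of Refs. [7,8]. Take $f\propto Fe^{-i\varepsilon z}$ and $\phi=\phi_ee^{-iez}$, and define

$$
\tau=1+\int_{-\infty}^x|f|^2dx,\qquad \Omega=\int_{-\infty}^x\bar f\phi\,dx,
$$

$$
X=X_0+(\ln\tau)'',\qquad u=f/\tau,\qquad \tilde\phi=\phi-u\Omega .
$$

Let $\mathcal D=i\partial_z+\partial_x^2+2X-2+m$. Since $\tau_z=i(\bar ff'-\bar f'f)$ and $\Omega_z=i(\bar f\phi'-\bar f'\phi)$, substitution gives $\mathcal Du=0$ and $\mathcal D(u\Omega)=2(\ln\tau)''\phi=\mathcal D\phi$. Thus both $u$ and $\tilde\phi$ propagate in the index profile $2X$. Moreover, $|u|^2=-(1/\tau)'$, so $u$ has unit power.

The integral in $\tau$ can be evaluated. Continue $|F|^2$ analytically in $x$ and compare it with the derivative of $e^{2\kappa x}\Theta(x-2\alpha)/\Theta(x)$. Under the shifts $2K$ and $2iK'$, both functions are multiplied by $e^{4K\kappa}$ and $e^{4iK'\kappa+2\pi i\alpha/K}$, respectively. Each has one pole per cell, which is double and has no residue. For $|F|^2$ this holds because the singular solutions of Eq. (2) have no constant Laurent term.

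Some combination of the two functions is therefore entire. An entire function with constant multipliers is a multiple of an exponential, and no exponential has these multipliers when $0<\alpha<K$. The functions are thus proportional. Using $X_0=E/K+(\ln\Theta)''$, we find

$$
X=\frac EK+\partial_x^2\ln\!\left[\Theta(x)+e^{2\kappa(x-vz-x_0)}\Theta(x-2\alpha)\right],\qquad v=-\frac{\mathrm{Im}\,\varepsilon}{\kappa}, \tag{5}
$$

where $x_0$ is set by the amplitude of $f$. This is the familiar form of a soliton on a cnoidal wave [15]. The mode $u$ is exponentially localized near $x=x_0+vz$.

The passage to two dimensions rests on the fact that all the modal intensities are combinations of $1$, $X$ and $|u|^2$. Equation (2) gives $\Omega=(\bar f'\phi-\bar f\phi')/(e-\bar\varepsilon)$. Together with Eqs. (3) and (4), this yields

$$
\sigma\bar\phi\,\Omega=\bar f'-\zeta\bar f,\qquad \zeta=\frac{\bar w+iJ}{e-\bar\varepsilon}.
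$$

Multiplying by $2f$, taking the real part and integrating from $-\infty$, we obtain

$$
\sigma|\Omega|^2=|f|^2-2\,\mathrm{Re}\,\zeta\,(\tau-1). \tag{6}
$$

Now insert Eq. (6) into the identity $|\tilde\phi|^2=|\phi|^2-(|\Omega|^2/\tau)'$. An equal incoherent mixture of the transforms of $\phi_e$ and $\bar\phi_e$ then has the intensity

$$
\rho_e=\sigma\left[e-X+c(e)|u|^2\right],\qquad c(e)=2\,\mathrm{Re}\,\frac{w}{e-\varepsilon}. \tag{7}
$$

Equation (6) with $\sigma=-1$ shows that $c>0$ throughout the lower band. Also, $c\to0$ as $e\to\infty$.

**Theorem 1.** *Let $N=2I$. Choose any $m$, $a$, $x_0$, any $P>0$, and any $g_0$ in the lower band. For every sufficiently large $C$, Eq. (1) has a solution that consists of the coherent stripe*

$$
\psi_0=\sqrt P\,u(x,z)\,\phi_{g_0}(y)\,e^{i(\beta-g_0)z},\qquad \beta=2C+4-2m,
$$

*and a partially coherent lattice, with total intensity*

$$
I=X(x,z)+\mathrm{dn}^2y+C. \tag{8}
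$$

*The lattice may have finitely many modes or a continuum of modes.*

*Proof.* The profile (8) is separable. If $\mathcal D\varphi=0$, then $\varphi(x,z)\phi_g(y)e^{i(\beta-g)z}$ solves the propagation equation in this profile. It remains to reproduce Eq. (8) with nonnegative weights.

With $Y=\mathrm{dn}^2y$, the lattice must supply the intensity

$$
\Lambda(Y)=X+Y+C-P(Y-g_0)|u|^2 .
$$

This expression is affine in $Y$. For any $g_1$ in the lower band and $g_2$ in the upper band, Eq. (3) therefore gives

$$
\Lambda(Y)=\frac{\Lambda(g_2)\,|\phi_{g_1}(y)|^2+\Lambda(g_1)\,|\phi_{g_2}(y)|^2}{g_2-g_1}.
$$

So it suffices to write $\Lambda(g)$, for $g=g_1$ and $g=g_2$, as a nonnegative combination of the $\rho_e$ and $|u|^2$.

Fix $e_1$ in the lower band and a number $b>c(e_1)$ with $b\ge P(g-g_0)$. By Eq. (7),

$$
\Lambda(g)=(1+t)\rho_{e_1}+t\rho_{e_2}+[\,b-P(g-g_0)\,]\,|u|^2, \tag{9}
$$

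provided that $e_2\ge1$ and $t$ satisfy

$$
\frac{e_2-e_1}{c(e_1)-c(e_2)}=\frac{C+g+e_1}{b-c(e_1)},\qquad t=\frac{C+g+e_1}{e_2-e_1}. \tag{10}
$$

For large $e_2$, the left side of the first equation increases continuously to infinity. Hence a root exists for all large $C$, and $t>0$. All the weights in Eq. (9) are then nonnegative. Averaging these solutions over a small range of $(e_1,g_1,g_2)$ leaves Eq. (8) unchanged and produces a continuum of modes. ∎

The stripe is an array of peaks along $y$, with arbitrary contrast. It is in phase for $g_0=0$, where $\phi_{g_0}=\mathrm{dn}\,y$, and staggered for $g_0=1-m$. If $P(g_1-g_0)>c(e_1)$, one may take $b=P(g-g_0)$, and then none of the lattice light is guided by the stripe.

For real $\varepsilon$ the solution is stationary, and Eq. (10) has the explicit root

$$
e_2=\varepsilon+\frac{c(e_1)\,(C+g+e_1)}{b-c(e_1)}.
$$

The choice $a=\alpha+iK'$, $g_0=0$ gives $\varepsilon=-\mathrm{cs}^2\alpha<0$ and a nodeless stripe.

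We now turn to stability, for a general nonlinearity $N$. Consider any stationary solution

$$
\psi_n=\chi_n(x,y)\,e^{ip_ny-i\mu_nz},
$$

with $\chi_n$ of period $\ell$ in $y$ and with bounded $I$. We assume normal incidence: together with each mode $n$, the mode $\bar n$ with the conjugate transverse profile is present with the same weight. Nothing else is assumed about the dependence of $I$ on $x$.

Let $\mathcal H$ be the space of $y$-periodic functions that are square integrable over one period strip. On $\mathcal H$ define

$$
L_p=-\partial_x^2+(p-i\partial_y)^2-N(I),\qquad S_p=2(p-i\partial_y),
$$

so that

$$
L_{p+q}=L_p+qS_p+q^2. \tag{11}
$$

By an *in-phase stripe* we mean a mode with $p=0$ and a positive profile $U\in\mathcal H$, whose propagation constant $\mu_0$ is an isolated eigenvalue of $L_0$. All the other modes form the lattice.

The eigenvalue $\mu_0$ is simple. It continues to an eigenvalue $\mu_0+\omega_q$ of $L_q$, with normalized eigenfunction $U_q$ and $\omega_q=Dq^2+O(q^4)$. We use the ground-state identity

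$$
\langle U\theta,(L_q-\mu_0)U\theta\rangle=\int U^2|(\nabla+iq\hat{\mathbf y})\theta|^2 .
$$

It shows that $L_q\ge\mu_0$. Combined with second-order perturbation theory, it also gives

$$
D\int U^2=\min_\theta\int U^2|\hat{\mathbf y}+\nabla\theta|^2\;\ge\;\int\frac{\ell^2\,dx}{\int_0^\ell U^{-2}dy}\;>0. \tag{12}
$$

The minimum is over real, $y$-periodic $\theta$. The lower bound follows from the Cauchy–Schwarz inequality along $y$, as in Leggett's bound on the superfluid fraction [16].

Call a pair $(p,\mu)$ *critical* if it carries a guided mode with zero group velocity. Precisely, this means that some nonzero $h\in\ker(L_p-\mu)\subset\mathcal H$ satisfies $\langle k,S_ph\rangle=0$ for all $k$ in that kernel.

**Theorem 2.** *Consider a stationary solution that contains an in-phase stripe of any power. Suppose that the lattice modes with critical $(p_n,\mu_n)$ have zero total weight. This holds automatically if the propagation constants of the lattice have an absolutely continuous distribution.*

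*Then, for every $M>0$ and all sufficiently small $q\ne0$, the linearization of Eq. (1) at Bloch wave number $q$ has a real point $\lambda>Mq^2$ in its spectrum. Either $\lambda$ is an eigenvalue whose intensity perturbation is localized at the stripe, or the lattice light is unstable with the same $\lambda$ even when the stripe is held fixed.*

*Proof.* We first reduce the problem to a self-adjoint one, as Lin did for plasma waves [17]. Replace $\chi_n$ by $\chi_n+\xi_ne^{iqy}+\overline{\eta_{\bar n}}\,e^{-iqy}$. The linearized equations are

$$
i\partial_z\xi=\mathsf A_q\xi-TT^*(\xi+\eta),\qquad -i\partial_z\eta=\mathsf A_q\eta-TT^*(\xi+\eta). \tag{13}
$$

Here $\xi,\eta\in L^2(\nu;\mathcal H)$, and the self-adjoint operator $\mathsf A_q$ acts on mode $n$ as $L_{p_n+q}-\mu_n$. The operator $T$ is defined on $\mathcal H$ by $(TW)_n=\sqrt{N'(I)}\,\chi_nW$. It is bounded, with $\|T\|^2=\sup IN'(I)$.

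For $\lambda>0$, introduce the response operator

$$
R_q(\lambda)=T^*\frac{2\mathsf A_q}{\mathsf A_q^2+\lambda^2}\,T=R^{\rm stripe}+R^{\rm lattice}. \tag{14}
$$

It is self-adjoint and norm continuous in $\lambda$, and $\|R_q\|\le\|T\|^2/\lambda$.

For $W\in\mathcal H$, put $\xi=(\mathsf A_q-i\lambda)^{-1}TW$ and $\eta=(\mathsf A_q+i\lambda)^{-1}TW$. Then $T^*(\xi+\eta)=R_qW$, and $e^{\lambda z}(\xi,\eta)$ satisfies both of Eqs. (13) up to the residual $e^{\lambda z}T(R_qW-W)$. Consequently, if $1$ lies in the spectrum of $R_q(\lambda)$, then $\lambda$ lies in the spectrum of Eqs. (13).

The top of the spectrum of $R_q(\lambda)$ is continuous in $\lambda$ and tends to zero as $\lambda\to\infty$. It is therefore enough to show that it exceeds $1$ at $\lambda=Mq^2$.

Take $\lambda=Mq^2$ and $W=\sqrt{N'}\,U^2$. With $G(s)=2s/(1+s^2)$ and $h_n=N'U^2\chi_n$, we have

$$
\lambda\langle W,R_qW\rangle=\int\Big\langle h_n,\,G\Big(\frac{L_{p_n+q}-\mu_n}{\lambda}\Big)h_n\Big\rangle\,d\nu(n). \tag{15}
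$$

In the stripe term, the eigenvalue $\omega_q$ gives the argument $\omega_q/\lambda\to D/M$ as $q\to0$. The rest of the spectrum stays away from zero and contributes $O(\lambda)$. The stripe term thus tends to

$$
G(D/M)\,\frac{\left(\int N'U^4\right)^2}{\int U^2}>0. \tag{16}
$$

We next show that each noncritical lattice mode contributes zero in this limit. Drop the index $n$ and write $A_q=L_{p+q}-\mu$. For fixed $r>0$, let $h^{(q)}$ be the spectral projection of $h$ onto $|A_q|\le r\lambda$. Then $\|A_qh^{(q)}\|=O(q^2)$. By Eq. (11), every $k$ in the domain of $A_0$ satisfies

$$
\langle A_0k+qS_pk,\;h^{(q)}\rangle=O(q^2). \tag{17}
$$

Let $h_*$ be a weak limit point of $h^{(q)}$ as $q\to0$. Equation (17) shows that $h_*\in\ker A_0$. Taking $k\in\ker A_0$ and dividing by $q$ then gives $\langle k,S_ph_*\rangle=0$. Since the pair $(p,\mu)$ is not critical, $h_*=0$. It follows that $\|h^{(q)}\|^2=\langle h,h^{(q)}\rangle\to0$.

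Because $|G|\le1$ everywhere and $|G(s)|\le2/r$ for $|s|>r$,

$$
|\langle h,G(A_q/\lambda)h\rangle|\le\|h^{(q)}\|^2+\frac2r\,\|h\|^2 .
$$

Letting $q\to0$ and then $r\to\infty$ proves the claim.

The integrand of Eq. (15) is bounded by $\|h_n\|^2$, which is integrable. By dominated convergence, the whole lattice contribution vanishes, and Eq. (15) tends to the positive number (16). Hence $\langle W,R_qW\rangle\to+\infty$, which proves the instability.

The operator $R^{\rm stripe}$ is compact, because $U$ decays in $x$ and $G$ vanishes at infinity. If $1$ is not an eigenvalue of $R_q(\lambda)$, it lies in the essential spectrum, and hence in the spectrum of $R^{\rm lattice}$. This gives the stated alternative.

It remains to show that the values of $\mu$ that occur in critical pairs form a set of measure zero. For each such value, choose a corresponding $p$ in the Brillouin zone and a normalized $h$. Since $\mathcal H$ is separable, these triples can be divided into countably many classes, within each of which $|\langle h',h\rangle|\ge1/2$. For two triples in one class, Eq. (11) gives

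$$
(\mu'-\mu)\langle h',h\rangle=(p'-p)\langle h',S_ph\rangle+(p'-p)^2\langle h',h\rangle .
$$

Thus $\mu$ is a continuous function of $p$ on the class. As $p'\to p$, every weak limit point of $h'$ lies in $\ker(L_p-\mu)$, so criticality gives $\langle h',S_ph\rangle\to0$. Therefore $d\mu/dp=0$ along the class. A function whose derivative along its domain vanishes everywhere has a range of measure zero, by the one-dimensional Sard lemma. ∎

The proof uses the positivity of $U$ only to ensure that $\mu_0$ is simple and $D>0$. It therefore also covers real gap stripes with these two properties.

Theorem 2 applies to the nodeless solutions of Theorem 1. Their eigenvalue is isolated because $\varepsilon<0$. Give $\phi_g$ and $\bar\phi_g$ equal weights, and choose $g_1,g_2$ with Bloch numbers different from $0$ and $\pi/\ell$. Separation of variables then shows that all guided modes at these Bloch numbers have nonzero group velocity. For these solutions Eq. (12) is an equality, and $D=(1-m)K^2/E^2$. This coefficient is exponentially small for well-separated sites, but it is never zero.

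The gain can be bounded explicitly when the lattice has a thermal-like spectrum. Suppose that the lattice light populates the modes of $L=-\nabla^2-N(I)$ with a nonincreasing brightness $B(\mu)$, so that its mutual coherence is the kernel of $B(L)$. Let $\Pi$ be the spectral measure of $L$. For real $W$ of compact support in the plane, put $V=\sqrt{N'}\,W$. The measure $\mathrm{Tr}[\Pi(d\mu)V\Pi(d\mu')V]$ is positive and symmetric in $\mu$ and $\mu'$. Symmetrizing Eq. (14) therefore gives

$$
\langle W,R^{\rm lattice}W\rangle=\iint\frac{[B(\mu)-B(\mu')](\mu'-\mu)}{(\mu'-\mu)^2+\lambda^2}\,\mathrm{Tr}[\Pi(d\mu)V\Pi(d\mu')V]\ge0 .
$$

The operator is real and its Bloch components depend continuously on $q$, so $R^{\rm lattice}\ge0$ for every $q$. The largest real gain in such a lattice is thus at least as large as in the same lattice held fixed.

Moreover, since $L_q\ge\mu_0$, we may keep only the eigenfunction $U_q$ in $R^{\rm stripe}$. The resulting rank-one operator has norm $2\omega_q\Gamma_q/(\omega_q^2+\lambda^2)$, where $\Gamma_q=\int N'U^2|U_q|^2$. Whenever $\omega_q<2\Gamma_q$, any such state therefore has a real gain with

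$$
\lambda^2\ge\omega_q(2\Gamma_q-\omega_q)=2D\Gamma_0\,q^2+o(q^2). \tag{18}
$$

Finally, we return to Theorem 1 and let the stripe move. All the intensities are invariant under $(x,z)\to(x+\ell,\,z+\ell/v)$, so the stripe crosses the lattice without radiating. Every velocity occurs, because $v$ is continuous in $a$ and takes arbitrarily large values of both signs near $a=iK'$.

By Eq. (5), $X$ tends to $\mathrm{dn}^2x$ on the left of the stripe and to $\mathrm{dn}^2(x+\delta)$ on the right, where

$$
\delta=2(K-\mathrm{Re}\,a). \tag{19}
$$

The two halves of the square lattice are thus drawn together by $\delta$, modulo the period. A passing stripe leaves the lattice intact but displaced by $\delta$ in its direction of motion. For a nodeless stripe at rest, Eq. (19) is equivalent to $\varepsilon=-(1-m)\,\mathrm{sc}^2(\delta/2)$. The compression grows from zero for a weakly bound stripe to a full period for a tightly bound one, which amounts to an extra column. These features agree qualitatively with the contraction and compression seen in Ref. [9].

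To conclude, we have obtained exact two-dimensional composite solitons of a coherent stripe and a partially coherent nonlinear lattice, together with their velocity and the lattice compression. We have also proved that lattice light with an absolutely continuous spectrum cannot stabilize an in-phase stripe in any local self-focusing medium. Within Eq. (1), the robustness observed for such states must therefore be limited to a finite crystal length or stripe length. The exact solutions are restricted to Kerr media, and we do not claim that their lattices are stable. Photorefractive anisotropy and diffusion lie outside the model, and the stability of staggered or moving stripes in a deformable lattice remains open.

---

[1] V. E. Zakharov and A. M. Rubenchik, Sov. Phys. JETP **38**, 494 (1974).

[2] C. Anastassiou *et al.*, Phys. Rev. Lett. **85**, 4888 (2000).

[3] N. K. Efremidis *et al.*, Phys. Rev. E **66**, 046602 (2002); J. W. Fleischer *et al.*, Nature **422**, 147 (2003).

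[4] J. Yang, "Transversely stable soliton trains in photonic lattices," arXiv:1109.4655.

[5] D. E. Pelinovsky and J. Yang, "On transverse stability of discrete line solitons," arXiv:1210.0938.

[6] A. S. Desyatnikov, E. A. Ostrovskaya, Yu. S. Kivshar, and C. Denz, Phys. Rev. Lett. **91**, 153902 (2003).

[7] H. J. Shin, Phys. Rev. E **69**, 067602 (2004); J. Phys. A **37**, 8017 (2004).

[8] A. A. Sukhorukov, "Soliton dynamics in deformable nonlinear lattices," arXiv:nlin/0507050. For one-dimensional solitons on a uniform incoherent background, see A. A. Sukhorukov and N. N. Akhmediev, Phys. Rev. E **61**, 5893 (2000).

[9] D. Neshev, Yu. S. Kivshar, H. Martin, and Z. Chen, Opt. Lett. **29**, 486 (2004); arXiv:nlin/0307055.

[10] H. Martin, E. D. Eugenieva, Z. Chen, and D. N. Christodoulides, Phys. Rev. Lett. **92**, 123902 (2004).

[11] D. V. Dylov and J. W. Fleischer, Opt. Lett. **35**, 2149 (2010).

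[12] D. N. Christodoulides *et al.*, Phys. Rev. Lett. **78**, 646 (1997); M. Mitchell *et al.*, Phys. Rev. Lett. **79**, 4990 (1997).

[13] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge University Press, 1927), Chaps. 22–23.

[14] V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons* (Springer, 1991).

[15] E. A. Kuznetsov and A. V. Mikhailov, Sov. Phys. JETP **40**, 855 (1975).

[16] A. J. Leggett, J. Stat. Phys. **93**, 927 (1998).

[17] Z. Lin, Math. Res. Lett. **8**, 521 (2001).
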